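\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\a}{\alpha}
\newcommand{\g}{\gamma}

\title{A short proof of the Berg--Szwarc bounds\\ on Tur\'an determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(p_n)$ be symmetric orthogonal polynomials on $[-1,1]$ with $p_n(1)=1$, and put $\Delta_n=p_n^2-p_{n-1}p_{n+1}$. Berg and Szwarc compared $\Delta_n(x)/(1-x^2)$ with $\Delta_n(0)$, uniformly in $n$ and $x$, by passing to a second family of orthogonal polynomials. We obtain their lower and upper bounds by one short induction within the original family. The argument improves the lower constant to a sharp one and corrects the upper constant.
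\end{abstract}

\section{Introduction}

Fix numbers $0<\a_n<1$, $n\ge1$, and put $\g_n=1-\a_n$. We study the polynomials given by $p_0=1$, $p_1=x$ and
\begin{equation}\label{eq:rec}
xp_n=\g_np_{n+1}+\a_np_{n-1},\qquad n\ge1,
\end{equation}
together with their Tur\'an determinants
$$
\Delta_n(x)=p_n^2(x)-p_{n-1}(x)p_{n+1}(x),\qquad n\ge1.
$$
The $p_n$ are orthogonal for a symmetric probability measure $\mu$ on $[-1,1]$, and $p_n(1)=1$. With $\a_0=0$, we write
$$
t_n=\frac{\a_n}{\g_n},\qquad \delta_n=\a_n-\a_{n-1}.
$$
The words increasing and decreasing are meant in the weak sense.

Szwarc \cite{Szw} showed that $\Delta_n>0$ on $]-1,1[$ when $(\a_n)_{n\ge1}$ is increasing with $\a_n\le1/2$, or decreasing with $\a_n\ge1/2$. The main result of Berg and Szwarc \cite[Thm.~2.5]{BS} makes the first case quantitative.

\begin{thm}[Berg--Szwarc]\label{thm:BS}
Suppose that $(\a_n)$ is increasing, and that $\a_n\le1/2$ and $\delta_n\ge t_n\delta_{n+1}$ for $n\ge1$. Then, with $c=2\a_1\g_2/\g_1$,
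$$
\frac{\Delta_n(x)}{1-x^2}\ge c\,\Delta_n(0),\qquad -1<x<1,\ n\ge1.
$$
\end{thm}

The condition on $\delta_n$ follows from the other two if $(\a_n)_{n\ge0}$ is concave. An upper bound under the opposite hypotheses is stated in \cite[Thm.~2.7]{BS}. We prove both bounds with the constant $2\a_2$, see Corollary~\ref{cor:main}.

The proof in \cite{BS} introduces the orthogonal polynomials $q_n$ for the measure $(1-x^2)d\mu(x)$ and finds their recurrence relation. It then expresses $\Delta_n/(1-x^2)$ through them, and derives and iterates a recursion for a modified Tur\'an determinant $D_n$ of the $q_n$. A final lemma compares the outcome with product formulas for $\Delta_n(0)$, for even and odd $n$.

We need neither the $q_n$ nor the product formulas. Our starting point is Szwarc's formula \eqref{eq:szwarc} below, taken from \cite[(5) in the proof of Thm.~1]{Szw} and reproved here. Its right-hand side has no fixed sign. However, it splits into two squares, and the recurrence makes the square subtracted at one step a multiple of the square added at the step before. So $\a_n\Delta_n$, corrected by a single square, is multiplied by at least $t_{n+1}$ in passing from $n$ to $n+1$, while $\Delta_n(0)$ is multiplied by at most $t_{n+1}$. The corrected quantity is proportional to $D_n$, see Remark~\ref{rem:compare}. Thus the monotonicity itself is due to Berg and Szwarc, and what is new is the direct route to it and the comparison at $x=0$.

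The subject began with Tur\'an's inequality for the Legendre polynomials \cite{Tu}. For ultraspherical polynomials the bounds hold with constant $1$, by results of \cite{TN,VL} that rest on the differential equation. Iterating a first order inequality between Tur\'an determinants goes back at least to Askey \cite[Thm.~3]{As}; see also Krasikov \cite{Kr}. Our corrected quantity is analogous to the auxiliary function in Sonin's theorem, cf.\ \cite[\S7.31]{Sz}. Recently Kahler \cite{Ka} used the same squares in a relation between $\Delta_{n+2}$ and $\Delta_n$. Under weaker hypotheses he obtains $\Delta_n(x)\ge K_n(1-x^2)$ for some $K_n>0$, but not a uniform comparison with $\Delta_n(0)$.

\section{Main results}

Put $r_n=p_{n-1}-xp_n$. Since $\a_n+\g_n=1$, the recurrence \eqref{eq:rec} can be written
\begin{equation}\label{eq:r}
xp_n-p_{n+1}=t_nr_n.
\end{equation}
In particular $r_1=1-x^2$ and $\Delta_1=t_1(1-x^2)$.

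\begin{prop}\label{prop:id}
For $n\ge1$ and $-1<x<1$,
\begin{equation}\label{eq:id}
\g_{n+1}\Delta_{n+1}-\delta_{n+1}\frac{r_{n+1}^2}{1-x^2}
=\a_n\Delta_n-\delta_{n+1}\frac{t_n^2r_n^2}{1-x^2}.
\end{equation}
\end{prop}

\begin{proof}
Substituting $\g_{n+1}p_{n+2}=xp_{n+1}-\a_{n+1}p_n$ and $\a_np_{n-1}=xp_n-\g_np_{n+1}$ gives
\begin{equation}\label{eq:szwarc}
\g_{n+1}\Delta_{n+1}-\a_n\Delta_n=\delta_{n+1}(p_n^2-p_{n+1}^2),
\end{equation}
and by \eqref{eq:r}
\[
(1-x^2)(p_n^2-p_{n+1}^2)=(p_n-xp_{n+1})^2-(xp_n-p_{n+1})^2=r_{n+1}^2-t_n^2r_n^2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\delta_n\ge0$ and $\delta_n\ge t_n\delta_{n+1}$ for all $n\ge2$. Then
\begin{equation}\label{eq:main}
\frac{\Delta_n(x)}{1-x^2}\ge\frac{\a_2}{\a_n}\,\Delta_n(0),\qquad -1<x<1,\ n\ge2.
\end{equation}
If both inequalities in the hypothesis are reversed, so is \eqref{eq:main}.
\end{thm}

\begin{proof}
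Let
$$
S_n=\a_n\Delta_n-t_n\delta_n\frac{r_n^2}{1-x^2}.
$$
The left-hand side of \eqref{eq:id} is $S_{n+1}/t_{n+1}$. For $n\ge2$ the right-hand side is at least $S_n$, because $t_n\delta_{n+1}\le\delta_n$. Hence
\begin{equation}\label{eq:S}
S_{n+1}\ge t_{n+1}S_n,\qquad n\ge2.
\end{equation}
At $x=0$ we have $p_{n+1}=-t_np_{n-1}$, so $\Delta_n(0)=p_n^2(0)+t_np_{n-1}^2(0)\ge0$. Since $t_n\le t_{n+1}$,
\begin{equation}\label{eq:zero}
\Delta_{n+1}(0)=t_n^2p_{n-1}^2(0)+t_{n+1}p_n^2(0)\le t_{n+1}\Delta_n(0).
\end{equation}
Now $\Delta_2(0)=t_1^2$ and $\g_1-\delta_2=\g_2$, so \eqref{eq:id} with $n=1$ yields
\begin{equation}\label{eq:start}
S_2=t_2t_1^2(\g_1-\delta_2)(1-x^2)=\a_2\Delta_2(0)(1-x^2).
\end{equation}
From \eqref{eq:S}--\eqref{eq:start} we get by induction
$$
\a_n\Delta_n\ge S_n\ge\a_2\Delta_n(0)(1-x^2),\qquad n\ge2,
$$
where the first inequality holds because $\delta_n\ge0$. Under the reversed hypothesis the inequalities between the two sides of \eqref{eq:S}, of \eqref{eq:zero} and of the last display are all reversed.
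\end{proof}

\begin{cor}\label{cor:main}
Let $-1<x<1$ and $n\ge1$.
\begin{enumerate}
\item[(i)] If $(\a_k)_{k\ge1}$ is increasing, $\a_k\le1/2$, and $\delta_k\ge t_k\delta_{k+1}$ for $k\ge2$, then
$$
\frac{\Delta_n(x)}{1-x^2}\ge2\a_2\,\Delta_n(0)\ge\frac{2\a_1\g_2}{\g_1}\,\Delta_n(0).
$$
In particular, Theorem~\ref{thm:BS} holds.
\item[(ii)] If $(\a_k)_{k\ge1}$ is decreasing, $\a_k\ge1/2$, and $\delta_k\le t_k\delta_{k+1}$ for $k\ge2$, then
$$
\frac{\Delta_n(x)}{1-x^2}\le2\a_2\,\Delta_n(0).
$$
\end{enumerate}
\end{cor}

\begin{proof}
For $n\ge2$ apply Theorem~\ref{thm:main} and compare $\a_n$ with $1/2$. For $n=1$ the quotient equals $\Delta_1(0)$, and we compare $\a_2$ with $1/2$. The last inequality in (i) follows from $t_2\ge t_1$.
\end{proof}

\begin{rem}
The hypotheses of (ii) are those of \cite[Thm.~2.7]{BS}, where the arXiv version gives the constant $C=2\g_2$. This appears to be a misprint for $2\a_2$. Indeed, $x=0$, $n=1$ forces $C\ge1$, so the printed statement fails whenever $\a_2>1/2$. In the remaining case $\a_2=1/2$ it coincides with (ii).
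\end{rem}

\begin{rem}\label{rem:compare}
For comparison we recover the formula on which the proof in \cite{BS} is based. It was not used above, and the calculation is that of \cite[Thm.~2.3]{BS} written with matrices. By \eqref{eq:r}, with $t_0=r_0=0$,
$$
\begin{pmatrix}1&-x\\-x&1\end{pmatrix}
\begin{pmatrix}p_n&p_{n-1}\\p_{n+1}&p_n\end{pmatrix}
=\begin{pmatrix}r_{n+1}&r_n\\-t_nr_n&-t_{n-1}r_{n-1}\end{pmatrix}.
$$
Since $p_n(\pm1)=(\pm1)^n$, the quotient $q_n=(p_n-p_{n+2})/(1-x^2)$ is a polynomial of degree $n$. It is orthogonal to all polynomials of lower degree for $(1-x^2)d\mu(x)$, because $p_n-p_{n+2}$ is so for $\mu$. By \eqref{eq:rec} we have $r_n=(1-x^2)\g_nq_{n-1}$. Taking determinants therefore gives, with $q_{-1}=0$,
$$
\frac{\Delta_n}{1-x^2}=\a_n\g_nq_{n-1}^2-\a_{n-1}\g_{n+1}q_{n-2}q_n.
$$
Consequently $S_n=\a_{n-1}\a_n(1-x^2)D_n$, where $D_n=\g_nq_{n-1}^2-\g_{n+1}q_{n-2}q_n$ is the quantity iterated in \cite{BS}.
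\end{rem}

\section{Sharpness of the constant}

For the Legendre polynomials, where $\a_n=n/(2n+1)$, Theorem~\ref{thm:BS} gives the constant $3/5$ and Corollary~\ref{cor:main} gives $4/5$, while the best constant is $1$. In general, however, $2\a_2$ is attained.

\begin{prop}
For each $0<a\le1/2$ there is a sequence with $\a_2=a$ which satisfies the hypotheses of Corollary~\ref{cor:main}\,(i), and for which
$$
\frac{\Delta_3(x)}{1-x^2}=2a\,\Delta_3(0)\quad\text{at } x=\sqrt{a/2}.
$$
For $1/2\le a<2/3$ the same is true with the hypotheses of (ii).
\end{prop}

\begin{proof}
Take $\a_1=a/(2-2a)$, $\a_2=a$ and $\a_n=1/2$ for $n\ge3$. Then $\delta_3=1/2-a$, $\delta_2=t_2\delta_3$ and $\delta_n=0$ for $n\ge4$, so the required hypotheses hold. For $n=2$ we have equality in \eqref{eq:S}, because $\delta_2=t_2\delta_3$, and in \eqref{eq:zero}, because $p_1(0)=0$. Hence $S_3=a\Delta_3(0)(1-x^2)$ by \eqref{eq:start}. Finally, \eqref{eq:rec} gives
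$$
\g_1\g_2r_3=(1-x^2)(x^2-\a_1\g_2)=(1-x^2)(x^2-a/2).
$$
So at $x=\sqrt{a/2}$ we have $r_3=0$ and $S_3=\Delta_3/2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{As} R. Askey, Linearization of the product of orthogonal polynomials, in: \emph{Problems in Analysis} (R. Gunning, ed.), Princeton University Press, 1970.

\bibitem{BS} C. Berg and R. Szwarc, Bounds on Tur\'an determinants, \emph{J. Approx. Theory} 161 (2009), 127--141. Statements are quoted from arXiv:0712.1460.

\bibitem{Ka} S. Kahler, On Tur\'an's inequality: new general criteria, nonnegative representations and the class of generalized Chebyshev polynomials, arXiv:2605.05180 (2026).

\bibitem{Kr} I. Krasikov, Tur\'an inequalities for three-term recurrences with monotonic coefficients, \emph{J. Approx. Theory} 163 (2011); arXiv:1101.3204.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

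\bibitem{Szw} R. Szwarc, Positivity of Tur\'an determinants for orthogonal polynomials, in: \emph{Harmonic Analysis and Hypergroups}, Birkh\"auser, 1998, 165--182; arXiv:0710.3389.

\bibitem{TN} V. R. Thiruvenkatachar and T. S. Nanjundiah, Inequalities concerning Bessel functions and orthogonal polynomials, \emph{Proc. Indian Acad. Sci. Sect. A} 33 (1951), 373--384.

\bibitem{Tu} P. Tur\'an, On the zeros of the polynomials of Legendre, \emph{\v{C}asopis P\v{e}st. Mat. Fys.} 75 (1950), 113--122.

\bibitem{VL} K. Venkatachaliengar and S. K. Lakshmana Rao, On Tur\'an's inequality for ultraspherical polynomials, \emph{Proc. Amer. Math. Soc.} 8 (1957), 1075--1087.

\end{thebibliography}

\end{document}
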